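# Area-preserving Combescure transformations of meshes with irregular vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mesh with convex quadrilateral faces is deformable if it can move through parallel meshes while each face keeps its area. Pirahmad, Pottmann, and Skopenkov classified the deformable meshes with square-grid combinatorics. We extend the classification to quadrangulations of a disk with vertices of arbitrary valence. Our one assumption, which is vacuous for grids, is that the faces at interior vertices of even valence at least 6 have no parallel sides. An example shows that the criterion can fail without it. The classes at a vertex are described by noncrossing partitions of its edges; for valence 6 there are five. The main step is to prove that a certain graph of quadratic field extensions has no cycles. We also determine all smooth deformable nets.

## 1. Introduction

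A polyhedral surface with rigid faces and hinged edges is usually rigid, and the exceptions are hard to list. Pirahmad, Pottmann, and Skopenkov [13] proposed solving the problem first in isotropic geometry, where duality turns it into a question of affine geometry. Two meshes are *Combescure transforms* of each other if their corresponding edges are parallel. A mesh is *deformable* if it has a nontrivial continuous family of such transforms preserving the area of every face.

The main theorem of [13] lists the deformable $m\times n$ nets, in which every interior vertex has valence 4. General quadrilateral meshes also have *irregular* vertices, of other valences. A vertex of valence $n$ leads to a cyclic system of $n$ quadratic equations, and one must decide when this system has a curve of solutions. For $n=4$ this is done in [13] by comparing two resultants. The degrees of such resultants grow exponentially with $n$. We replace elimination by a Galois-theoretic argument that treats all $n$ at once.

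### 1.1. Pointers to the literature

Isometric deformations in isotropic space were introduced by Müller and Pottmann [10]. The classification in [13] was transferred to flexible isotropic nets in [14], again for grid combinatorics. These two papers are the closest to the present one. From [13] we take the opposite ratio and the description of a deforming face by hyperbolic functions.

The faces around a vertex of valence $n$ are dual to a Kokotsakis mesh with an $n$-gonal base. In Euclidean geometry, Izmestiev [5] classified the flexible ones for $n=4$ using branched coverings. Field extensions are used for quadrangular bases in [9]. For larger $n$ there are algebraic conditions [7] and special families [11], but we know of no classification in either geometry. Passing from local to global flexibility by a monodromy argument is standard; a Euclidean version appears in [6].

Algebraically, we show that certain germs of algebraic functions satisfy only trivial composition identities. The models for such a statement are the theorems of White [16] and Cohen [3] on translations and power maps; see also [12]. Our germs are different, and we do not use those theorems.

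### 1.2. Contributions and overview

Section 2 treats *stars*, that is, the faces around one vertex. Theorem 2.3 classifies the deformable stars of every valence whose faces have no parallel sides. At valence 6 there is already a class that is not built from the two mechanisms found in [13].

Section 3 gives the main result, Theorem 3.1, for meshes on a disk. It contains the criterion of [13] for nets. We use the classification in [13] only at vertices of valence 4 where some face has parallel sides.

Section 4 finds all smooth deformable nets, a problem posed in [13, §4]. The known examples, the cone-cylinder nets, turn out to be a degenerate case. Section 5 states the dual interpretation and what remains open.

## 2. Deformable stars

### 2.1. Statement of the classification

Consider a decomposition of a closed disk into finitely many quadrilateral cells, any two of which intersect in the empty set, one vertex, or one edge. A *mesh* is such a decomposition together with a map of its vertices to $\mathbb R^d$ that makes each cell a strictly convex planar quadrilateral, called a *face*. The map need not be injective.

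Two meshes with the same decomposition are *parallel* if corresponding edges are parallel. They are *congruent* if an isometry matches corresponding vertices.

**Definition 2.1** (cf. [13]). A mesh $P$ is *deformable* if there is a continuous family $P(\tau)$, $0\le\tau\le\varepsilon$, of pairwise non-congruent meshes with $P(0)=P$, all parallel to $P$ and with the same face areas.

Let $f=ABCD$ be a face whose diagonals meet at $Q$. Its *opposite ratio* with respect to the side $e=AB$ is
$$r(f,e)=\frac{\operatorname{Area}(AQB)}{\operatorname{Area}(CQD)}.$$
A *trapezoid* is a face with at least one pair of parallel sides.

A *star of valence $n\ge3$* is a mesh formed by $n$ faces $f_1,\dots,f_n$ surrounding an interior vertex $O$. Indices are cyclic, and $e_i$ denotes the common edge of $f_{i-1}$ and $f_i$. This edge carries two positive numbers,
$$p_i=r(f_{i-1},e_i),\qquad q_i=r(f_i,e_i).$$

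A partition of $\{1,\dots,n\}$ is *noncrossing* [8] if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.

**Definition 2.2.** A set $\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ is *balanced* if its elements all have the same parity and
$$q_{i_j}=p_{i_{j+1}}^{\pm1}\quad(j=1,\dots,k),\qquad p_{i_1}\cdots p_{i_k}=q_{i_1}\cdots q_{i_k}.$$
Here $i_{k+1}=i_1$, and the exponent may depend on $j$. A star is *balanced* if $n$ is even and $\{1,\dots,n\}$ has a noncrossing partition into balanced sets.

For instance, $\{i\}$ is balanced exactly when $p_i=q_i$.

**Theorem 2.3.** *Every balanced star is deformable, and every deformable star has even valence. A star without trapezoids is deformable if and only if it is balanced.*

### 2.2. Geometric properties

#### 2.2.1. Opposite ratios

The computations in this subsection follow [2, Lemma 2.20] and [13, §2.2]; see also [1]. Put the origin at the intersection of the diagonals of $f=ABCD$. For suitable vectors $u,v$ and numbers $\alpha,\beta>0$ we have
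$$A=\alpha u,\qquad B=\beta v,\qquad C=-u/\alpha,\qquad D=-v/\beta .$$
The opposite ratios with respect to $AB,BC,CD,DA$ are $(\alpha\beta)^2$, $(\beta/\alpha)^2$, $(\alpha\beta)^{-2}$, $(\alpha/\beta)^2$. Thus $f$ is a trapezoid exactly when one of them equals 1.

With $k=r(f,AB)^{-1/2}$ and $k'=r(f,DA)^{-1/2}$, substitution gives
$$C-A=\frac{1+kk'}{k+k'}\bigl(k(B-A)+k'(D-A)\bigr).\tag{2.1}$$
So a face is determined by two adjacent non-collinear sides and the two opposite ratios, and these data can be prescribed freely. In particular, every choice of positive $p_i,q_i$ is realized by a star.

**Lemma 2.4.** *Put $k_e=\pm r(f,e)^{-1/2}$, with signs alternating around $f$. Multiplying the side vectors of $f$ by positive numbers $x_e$ gives a closed quadrilateral of the same area if and only if, for some real $\theta$,*
$$x_e=\cosh\theta+k_e\sinh\theta\quad\text{for all four sides }e.\tag{2.2}$$

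*Proof.* Changing all signs amounts to replacing $\theta$ by $-\theta$, so assume $k_{AB}>0$. The quadruples $(x_e)$ that give closed quadrilaterals form a two-dimensional vector space. It contains $(1,1,1,1)$. It also contains $(k_e)$, which gives the quadrilateral with vertices $-v/\alpha,\,-u/\beta,\,\alpha v,\,\beta u$. Hence its elements are $x_e=X+k_eY$.

Some $k_e$ is at least $1$ and another is at most $-1$, so positivity forces $X>|Y|$. The new quadrilateral is convex, with diagonals
$$(\alpha+\alpha^{-1})(Xu-Yv),\qquad(\beta+\beta^{-1})(Xv-Yu).$$
Its area is therefore $X^2-Y^2$ times that of $f$. ∎

Squaring (2.2) gives
$$x_e^2-1=k_e\bigl(\sinh2\theta+(k_e+k_e^{-1})\sinh^2\theta\bigr).\tag{2.3}$$

Write $x_i=x_{e_i}$ in a star. Two ways of joining neighboring faces will recur.

- The faces $f_i,f_{i+1}$ form a *symmetric pair* if $p_{i+1}=q_{i+1}$ and $p_{i+2}=q_i$. By (2.1), this means that an affine map takes one face to the other and fixes the common edge pointwise.
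- They form a *reversed pair* if $p_{i+1}=q_{i+1}$ and $p_{i+2}=1/q_i$. Now the affine map interchanges the endpoints of the common edge.

In both cases choose the signs in Lemma 2.4 to agree on the common edge. In a small deformation the two faces then have the same $\theta$. A symmetric pair gives $x_{i+2}=x_i$. By (2.3), a reversed pair gives
$$x_{i+2}^2-1=q_i\,(x_i^2-1).\tag{2.4}$$

#### 2.2.2. Valences four and six

In our terminology, the classification in [13, §2.1] reads as follows. It allows trapezoids.

**Theorem A** (Pirahmad–Pottmann–Skopenkov). *A star of valence 4 is deformable if and only if* (i) *its faces form two symmetric pairs, or* (ii) *$p_i=q_i$ for all $i$.*

Stars of both classes are balanced. For (ii), use the partition into singletons. For (i), use $\{1,3\},\{2\},\{4\}$ or its rotation.

**Proposition 2.5.** *A star of valence 6 is balanced if and only if, after a cyclic renumbering, it satisfies one row of the following table.*

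| Class | $p_i=q_i$ for | Further conditions |
|---|---|---|
| (a) | all $i$ | none |
| (b) | $i=2,4,5,6$ | $q_1=p_3,\ q_3=p_1$ |
| (c) | $i=2,5$ | $q_1=p_3,\ q_3=p_1,\ q_4=p_6,\ q_6=p_4$ |
| (d) | $i=2,4,6$ | $q_1=p_3,\ q_3=p_5,\ q_5=p_1$ |
| (e) | $i=2,4,6$ | $q_1p_3=q_3p_5=q_5p_1=q_1q_3q_5=1$ |

*Proof.* Consider a noncrossing partition in which each block has a single parity. Up to rotation, its non-singleton blocks are: none; $\{1,3\}$; $\{1,3\}$ and $\{4,6\}$; or $\{1,3,5\}$. When all exponents in Definition 2.2 are $+1$, these give (a)–(d).

In any block, the product condition says that the numbers $q_{i_j}$ with exponent $-1$ have product 1. If there is just one such number, it equals 1, and its exponent can be changed to $+1$.

Suppose there are two. The block has at most three elements, so they occur at cyclically consecutive elements $i,j$. Then $p_j=1/q_i=q_j$. Hence $\{j\}$ can be split off, and the remaining block is balanced with all exponents $+1$. Finally, three exponents $-1$ give (e). ∎

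**Example 2.6.** In class (e), take $(q_1,q_3,q_5)=(2,3,\frac16)$, so that $(p_1,p_3,p_5)=(6,\frac12,\frac13)$. The star consists of three reversed pairs. By (2.4), it deforms with
$$x_1^2=1+\tau,\qquad x_3^2=1+2\tau,\qquad x_5^2=1+6\tau .$$
It belongs to none of (a)–(d), because in those classes every $q_i$ equals some $p_j$ with $j\equiv i \pmod 2$.

#### 2.2.3. Trapezoids

The assumption in the last sentence of Theorem 2.3 cannot be omitted.

**Example 2.7.** Let $n=12$ and $(\rho_1,\dots,\rho_4)=(2,2,\frac34,\frac13)$. For $j=1,\dots,4$, let $f_{3j-2}$ be a parallelogram. Let $f_{3j-1},f_{3j}$ be a reversed pair with $q_{3j-1}=\rho_j$ and $q_{3j}=5$.

Put $\eta=1/(x^2-1)$. A parallelogram sends $x$ to $1/x$, and hence $\eta$ to $-1-\eta$. The $j$th reversed pair divides $\eta$ by $\rho_j$. The four triples of faces therefore act as
$$\eta\ \mapsto\ -\frac{1+\eta}2\ \mapsto\ \frac{\eta-1}4\ \mapsto\ -\frac{3+\eta}3\ \mapsto\ \eta ,$$
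so the star is deformable.

Suppose it were balanced, and let $j$ follow 1 in its block. Then $j$ is odd and $p_j=q_1^{\pm1}=1$, so $j=5$ or $j=11$. The indices strictly between 1 and $j$ form a union of blocks, which forces $\prod_{1<i<j}q_i/p_i=1$. But this product is $4$ or $9$, respectively.

### 2.3. Proof of the classification

We first express deformability as an identity between germs, and balancedness as a cancellation property of a word. We then show that the identity forces the cancellation.

#### 2.3.1. Holonomy

The function (2.2) has derivative $k_e\ne0$ at $\theta=0$. So the face $f_i$ defines an invertible analytic germ $x_i\mapsto x_{i+1}$ fixing 1. Its derivative at 1 is $-\sqrt{q_i/p_{i+1}}$. The composition $h$ of these $n$ germs is the *holonomy* of the star.

**Lemma 2.8.** *A star is deformable if and only if $h$ is the identity germ.*

*Proof.* In a deformation, the edge vectors are multiplied by continuous functions $x_e(\tau)$ with $x_e(0)=1$. By Lemma 2.4, for small $\tau$ the number $x_1(\tau)$ is fixed by $h$ and determines all the other factors. It differs from 1 for small $\tau>0$, since otherwise $P(\tau)$ would be a translate of $P$. Thus the fixed points of the analytic germ $h$ accumulate at 1, and $h$ is the identity.

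Conversely, let $h$ be the identity. Keep $O$ fixed, put $x_1=1+\tau$, and construct the faces one after another by Lemma 2.4. The last face fits the first. The resulting stars are non-congruent because the length of $e_1$ is strictly increasing. ∎

Computing $h'(1)$, we see that for a deformable star
$$n\text{ is even}\quad\text{and}\quad p_1\cdots p_n=q_1\cdots q_n.\tag{2.5}$$
A balanced star also satisfies (2.5), by multiplication over the blocks. We assume (2.5) from now on.

#### 2.3.2. The word of a star

By (2.5), there is an $n$-periodic sequence of nonzero real numbers $w_i$ with
$$w_{i+1}=-w_i\sqrt{q_i/p_{i+1}}.$$
Define $c_i>0$ by $c_i^2=q_iw_i^2=p_{i+1}w_{i+1}^2$.

A *letter* is an unordered pair $\ell=\{a,b\}$ of possibly equal real numbers with $ab>0$. Put $c(\ell)=\sqrt{ab}$. The *word* of the star is
$$W=\ell_1^+\,\ell_2^-\,\ell_2^+\,\ell_3^-\cdots\ell_n^+\,\ell_1^-,\qquad\text{where}\quad \ell_i^-=\{w_i,p_iw_i\},\quad \ell_i^+=\{w_i,q_iw_i\}.$$
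Note that $c(\ell_i^+)=c(\ell_{i+1}^-)=c_i$. If the star has no trapezoids, each letter has two distinct entries.

A word *cancels* if it can be emptied by repeatedly deleting two equal adjacent letters. Equivalently, when it is written around a circle, its letters can be matched in equal pairs by disjoint chords.

**Lemma 2.9.** *The star is balanced if and only if $W$ cancels.*

*Proof.* Place the points $1^-,1^+,\dots,n^-,n^+$ on a circle in this order. In a perfect matching by disjoint chords, each chord cuts off an even number of points, so it joins a plus to a minus. The regions of the disk that touch the arcs $(i^-,i^+)$ define a noncrossing partition of $\{1,\dots,n\}$. This is the usual bijection between matchings and noncrossing partitions: a block $\{i_1<\dots<i_k\}$ corresponds to the chords from $i_j^+$ to $i_{j+1}^-$.

A letter is determined by the sign of its entries, their product, and their ratio up to inversion. The signs of the $w_i$ alternate. Hence $\ell_i^+=\ell_j^-$ if and only if
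$$i\equiv j\!\!\pmod2,\qquad q_i=p_j^{\pm1},\qquad q_iw_i^2=p_jw_j^2.\tag{2.6}$$
Suppose (2.6) holds for all chords. Multiplying the last equality over a block shows that the block is balanced.

Conversely, suppose all blocks are balanced, and let $j$ follow $i$ cyclically in a block. Only the last equality in (2.6) needs proof. Since $c_m^2/c_{m-1}^2=q_m/p_m$, we have
$$\frac{p_jw_j^2}{q_iw_i^2}=\frac{c_{j-1}^2}{c_i^2}=\prod_m\frac{q_m}{p_m}.$$
Here $m$ runs over the indices cyclically strictly between $i$ and $j$, or over all $m\ne i$ if $j=i$. These indices form a union of blocks, so the product is 1. ∎

To a letter $\ell=\{a,b\}$ with $c=c(\ell)$, associate the invertible germ at $0$
$$T_\ell(s)=\frac{\sinh2cs}{2c}+\frac{a+b}{2c^2}\sinh^2cs .$$
In the face $f_i$, take $k_{e_i}=w_i/c_i$, $k_{e_{i+1}}=w_{i+1}/c_i$, and $\theta=c_is$. In the coordinates $t_i=(x_i^2-1)/(2w_i)$, formula (2.3) becomes
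$$t_i=T_{\ell_i^+}(s),\qquad t_{i+1}=T_{\ell_{i+1}^-}(s).$$
Therefore $h$ is conjugate to
$$T_{\ell_1^-}\circ T_{\ell_n^+}^{-1}\circ\dots\circ T_{\ell_2^-}\circ T_{\ell_1^+}^{-1}.\tag{2.7}$$

In terms of $z=e^{2cs}$ we have
$$T_\ell=\frac{(a+b+2c)\,z+(a+b-2c)\,z^{-1}-2(a+b)}{8c^2}.\tag{2.8}$$
Suppose $a\neq b$. Then the coefficients of $z$ and $z^{-1}$ in the numerator have positive product $(a-b)^2$. The critical values of the Laurent polynomial (2.8) are $-1/(2a)$ and $-1/(2b)$.

#### 2.3.3. A graph without cycles

Let $\mathcal F$ be the field of quotients of convergent real power series in one variable. Every element of $\mathcal F\setminus\mathbb R$ is transcendental over $\mathbb R$. All subfields below contain $\mathbb R$, and all automorphisms fix $\mathbb R$ pointwise.

For a subfield $M\subset\mathcal F$, define a bipartite graph $\mathcal T(M)$. Its nodes are the *lines* and the *hyperbolas*
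$$[t]=\{\lambda t+\mu:\lambda\in\mathbb R\setminus\{0\},\ \mu\in\mathbb R\},\qquad \langle z\rangle=\{\lambda z^{\pm1}:\lambda\in\mathbb R\setminus\{0\}\},$$
where $t,z\in M\setminus\mathbb R$. The neighbors of $\langle z\rangle$ are the lines $[z+\kappa/z]$ with $\kappa>0$. This set of lines does not depend on the representative $z$, and different $\kappa$ give different lines. Automorphisms of $M$ act on $\mathcal T(M)$.

To a node $v=[t]$ or $v=\langle z\rangle$, attach the field $K_v=\mathbb R(t)$ or $K_v=\mathbb R(z)$, respectively.

Let $L=[z+\kappa/z]$ and $L'=[z+\kappa'/z]$ be distinct neighbors of $C=\langle z\rangle$. The extension $K_C/K_L$ is quadratic. Its nontrivial automorphism is $\sigma_L\colon z\mapsto\kappa/z$. Since $\kappa$ and $\kappa'$ are positive and distinct, we have:

- **(I)** $\sigma_L$ fixes the node $C$ and moves the node $L'$, because it replaces $\kappa'$ by $\kappa^2/\kappa'$.
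- **(II)** $\sigma_L\sigma_{L'}$ has infinite order, because it multiplies $z$ by $\kappa'/\kappa$.

**Theorem 2.10.** *The graph $\mathcal T(\mathcal F)$ has no cycles.*

*Proof.* Suppose it has one. For a cycle $Z$, let $M_Z$ be the field generated by all $K_v$ with $v\in Z$. Walking around $Z$ from any node $v$, we obtain $M_Z$ from $K_v$ by a chain of extensions of degree at most 2.

For adjacent $L$ and $C$ we have $[M_Z:K_L]=2[M_Z:K_C]$. So $[M_Z:K_L]$ is the same for all lines $L$ in the component of $\mathcal T(M_Z)$ containing $Z$. Call this number $\deg Z$.

Choose a cycle $Z$ of least degree. Put $M=M_Z$, and put $G_v=\operatorname{Aut}(M/K_v)$ for $v\in Z$.

*Step 1: the groups $G_v$ lie in one finite group.* The field $M(\sqrt{-1})$ is the function field of a compact connected Riemann surface $\Sigma$, on which the automorphisms of $M$ act faithfully. The poles of $z+\kappa/z$ are exactly the zeros and poles of $z$. Hence there is a single finite set $\Pi\subset\Sigma$ that is the set of poles of $t$ for every line $[t]\in Z$, and the set of zeros and poles of $z$ for every hyperbola $\langle z\rangle\in Z$.

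We claim that $|\Pi|\ge3$. The cycle contains two distinct hyperbolas $\langle z\rangle$ and $\langle z'\rangle$. If $|\Pi|=2$, each of $z,z'$ has one zero and one pole, of order $\frac12\deg Z$. Then $z'/z$ or $z'z$ is a constant. This constant lies in $M$, so it is real, and $\langle z\rangle=\langle z'\rangle$. This contradiction proves the claim.

A compact Riemann surface has only finitely many automorphisms preserving a given finite set of at least three points. (This is elementary in genus 0 and 1, and in higher genus the whole automorphism group is finite [4, Ch. V].) So the automorphisms of $M$ preserving $\Pi$ form a finite group $G$. It contains every $G_v$.

*Step 2: every $G_v$ is nontrivial.* We have $M\ne K_v$, since otherwise $|\Pi|\le2$. The last proper step in the chain from $K_v$ to $M$ is a quadratic extension $M/M_0$ with $K_v\subset M_0$. Its nontrivial automorphism belongs to $G_v$.

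*Step 3: an arc on which the group is smallest.* For adjacent $L$ and $C$ we have $G_C\subset G_L$. The extension $K_C/K_L$ is normal. Hence every $g\in G_L\setminus G_C$ restricts to $\sigma_L$ on $K_C$ and normalizes $G_C$.

Choose $v\in Z$ with $|G_v|$ least, and put $N=G_v$. The groups along $Z$ are not all equal to $N$. Otherwise $N$ would fix $M$ pointwise, contrary to Step 2. Let $A$ be the maximal arc of $Z$ through $v$ whose nodes all have group $N$.

The groups of adjacent nodes are nested. By the choice of $N$, the nodes just beyond the two ends of $A$ therefore have groups strictly containing $N$. It follows that the ends of $A$ are hyperbolas $C,C'$, and the nodes beyond them are lines $L,L'$. Choose
$$g\in G_L\setminus N,\qquad g'\in G_{L'}\setminus N .$$
Both elements normalize $N$.

If $C=C'$, then $L\neq L'$, and $gg'$ has infinite order by (II). This contradicts Step 1. Thus $C\neq C'$.

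*Step 4: descent to a smaller field.* Let $M'$ be the fixed field of $N$. It contains the fields of all nodes of $A$, and it is invariant under $g$ and $g'$. Let $\mathcal T'$ be the component of $\mathcal T(M')$ containing $A$. A cycle in $\mathcal T'$ would have degree at most $\deg Z/|N|<\deg Z$. Hence $\mathcal T'$ is a tree.

Since $g$ fixes $C$ and $g'$ fixes $C'$, both preserve $\mathcal T'$. They generate a finite group that preserves the two types of nodes. Such a group fixes a node $o$ of the tree: take the center of the finite subtree spanned by an orbit, or either end of the center if it is an edge (see [15]).

Let $m$ be the node of $A$ nearest to $o$. The element $g$ fixes every node on the path from $C$ to $o$, and this path runs along $A$ as far as $m$. But $g$ moves the neighbor of $C$ in $A$, by (I). Hence $m=C$. The same argument for $g'$ gives $m=C'$, a contradiction. ∎

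#### 2.3.4. Cancellation

**Lemma 2.11.** *Let $\ell_1,\dots,\ell_{2k}$ be letters, each with two distinct entries, such that $c(\ell_{2j-1})=c(\ell_{2j})$ for all $j$. If*
$$T_{\ell_{2k}}\circ T_{\ell_{2k-1}}^{-1}\circ\dots\circ T_{\ell_2}\circ T_{\ell_1}^{-1}=\mathrm{id},$$
*then the word $\ell_1\cdots\ell_{2k}$ cancels.*

*Proof.* Deleting two equal adjacent letters preserves all the hypotheses. So it suffices to find such a pair when $k\ge1$.

Let $t_0\in\mathcal F$ be the independent variable, and define nonconstant elements of $\mathcal F$ by
$$s_j=T_{\ell_{2j-1}}^{-1}(t_{j-1}),\qquad z_j=e^{2c(\ell_{2j})s_j},\qquad t_j=T_{\ell_{2j}}(s_j).$$
Then $t_k=t_0$. By (2.8), the sequence
$$[t_0],\ \langle z_1\rangle,\ [t_1],\ \dots,\ \langle z_k\rangle,\ [t_k]$$
is a closed walk in $\mathcal T(\mathcal F)$. By Theorem 2.10, the walk turns back at a node farthest from $[t_0]$. There are two cases.

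*Case 1: $[t_{j-1}]=[t_j]$ for some $j$.* By (2.8), the letters $\ell_{2j-1}$ and $\ell_{2j}$ have the same value of $(a+b-2c)/(a+b+2c)$. They also have the same $c$. So they have the same $a+b$ and $ab$, and they are equal.

*Case 2: $\langle z_j\rangle=\langle z_{j+1}\rangle$ for some $1\le j<k$.* Formula (2.8) expresses $t_j$ as a Laurent polynomial in $z_j$ and as one in $z_{j+1}$. These polynomials differ by a substitution $z\mapsto\lambda z^{\pm1}$, so they have the same critical values. The critical values determine the letter, so $\ell_{2j}=\ell_{2j+1}$. ∎

*Proof of Theorem 2.3.* If the star is balanced, then $W$ cancels by Lemma 2.9. So (2.7) is the identity, and the star is deformable by Lemma 2.8.

If the star is deformable, then (2.5) holds and (2.7) is the identity. In particular, $n$ is even. If there are no trapezoids, Lemma 2.11 shows that $W$ cancels, and the star is balanced by Lemma 2.9. ∎

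## 3. Deformable meshes

### 3.1. Statement of the classification

**Theorem 3.1.** *Consider a mesh in which no trapezoid contains an interior vertex of even valence at least 6. The mesh is deformable if and only if the star of every interior vertex is balanced. The "if" part holds for all meshes.*

For an $m\times n$ net the assumption is vacuous, and the condition says that each $2\times2$ sub-net is of class (i) or (ii). The argument with tables in [13, §3.3] then shows that one class serves for the whole net.

### 3.2. Geometric properties

A single interior vertex of odd valence prevents deformation. At a vertex of even valence, the criterion can be checked without searching through partitions: test (2.5), then delete equal adjacent letters of $W$ for as long as possible. The order of the deletions does not affect the result.

Every balanced star occurs in arbitrarily large deformable meshes.

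**Corollary 3.2.** *Let $S$ be a balanced star of valence $n$, and let $m\ge1$. Prolong the edges $e_1,\dots,e_n$ to polylines with $m$ edges each. For a generic choice of the polylines, $S$ is the central star of a deformable mesh formed by $n$ nets of size $m\times m$ glued along these polylines.*

### 3.3. Proof of the classification

**Lemma 3.3.** *A mesh is deformable if and only if the stars of all its interior vertices are.*

*Proof.* By Lemma 2.4, in a small deformation the length of one edge determines the lengths of all edges. So a deformation of the mesh, restricted to small $\tau$, gives pairwise non-congruent deformations of each star.

For the converse, join the center of each cell to the midpoints of its four sides. This gives a connected plane graph $\Gamma$ whose bounded complementary regions correspond to the interior vertices. To the arc from a face $f$ to its side $e$, attach the invertible germ $\theta_f\mapsto x_e$ from (2.2).

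By Lemma 2.8, the composition of germs around each bounded region is the identity. The boundaries of these regions generate $\pi_1(\Gamma)$ up to conjugation. So the composition along any walk depends only on its endpoints.

Put $x_{e_0}=1+\tau$ for one edge $e_0$, and transport this value to all edges. For small $\tau$, the rescaled edge vectors close up around every face and bound a convex quadrilateral of the original area. The disk is simply connected, so they are the edge vectors of a mesh $P(\tau)$, unique once a vertex is fixed. The length of $e_0$ distinguishes these meshes up to congruence. ∎

*Proof of Theorem 3.1.* If all stars are balanced, apply Theorem 2.3 and Lemma 3.3.

Conversely, all stars of a deformable mesh are deformable, and so they have even valence. Those of valence 4 are balanced by Theorem A. The others contain no trapezoids and are balanced by Theorem 2.3. ∎

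*Proof of Corollary 3.2.* Index the vertices of the $i$th net by $\{0,\dots,m\}^2$, with $f_i$ corresponding to $\{0,1\}^2$. Reduction modulo 2 maps every cell of this net onto $f_i$. Prescribe the opposite ratios of the cell by pulling back those of $f_i$.

Formula (2.1) now determines the vertices one by one, as fixed affine combinations of the vertices of the polylines. We obtain a mesh unless the three points used at some step are collinear. This is an algebraic condition on the polylines. It fails when each polyline runs back and forth along its edge $e_i$, because then all faces of the $i$th net coincide with $f_i$. Hence it fails for generic polylines.

Every interior vertex other than the center has valence 4, and its faces form two symmetric pairs. Theorem 3.1 applies. ∎

## 4. Smooth deformable nets

We use the definitions of [13, §4]. Let $U$ be a closed rectangle. A *conjugate net* is a smooth map $f\colon U\to\mathbb R^d$ with $f_u,f_v$ linearly independent and
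$$f_{uv}=\varphi f_u+\psi f_v$$
for some functions $\varphi,\psi$. An *area-preserving Combescure transform* of $f$ is a smooth map $g$ with $g_u=\lambda f_u$, $g_v=\mu f_v$, and $\lambda\mu=\pm1$. The net is *deformable* if it lies in a continuous family of pairwise non-congruent such transforms.

The next theorem is the counterpart of the classical Bianchi–Cosserat description of conjugate nets that persist under bending; see [6] for references. Its proof is a compatibility computation of the same classical kind.

**Theorem 4.1.** *For a conjugate net $f$, the following are equivalent.*

1. *The net $f$ is deformable.*
2. *It has area-preserving Combescure transforms $g_1,g_2$ such that $f,g_1,g_2$ are pairwise non-congruent.*
3. *There are smooth functions $a(u),b(v)$ with $a+b>0$ such that*
$$2(a+b)f_{uv}+b'f_u+a'f_v=0.\tag{4.1}$$

*In this case a deformation is given by $\lambda=\mu^{-1}=\sqrt{(1-\tau b)/(1+\tau a)}$ for small $\tau$.*

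*Proof.* Functions $\lambda,\mu$ define a map $g$ exactly when
$$\lambda_v=\varphi(\mu-\lambda),\qquad\mu_u=\psi(\lambda-\mu).\tag{4.2}$$
The implication $1\Rightarrow2$ is clear.

$2\Rightarrow3$. For a transform $g$ with $\lambda\mu=\epsilon=\pm1$, equations (4.2) give
$$(\epsilon-\lambda^2)_v=-2\varphi(\epsilon-\lambda^2),\qquad(\epsilon-\mu^2)_u=-2\psi(\epsilon-\mu^2).$$
Both $\epsilon-\lambda^2$ and $\epsilon-\mu^2$ vanish exactly where $\lambda=\mu$. By uniqueness for linear ordinary differential equations, this happens everywhere or nowhere. If it happens everywhere, then $g=\pm f+\mathrm{const}$ is congruent to $f$.

Otherwise put $y=\mu/(\mu-\lambda)$. Then $y=\epsilon/(\epsilon-\lambda^2)$ and $1-y=\epsilon/(\epsilon-\mu^2)$, so
$$y_v=2\varphi y,\qquad(1-y)_u=2\psi(1-y).$$
The function $y$ determines $(\lambda,\mu)$ up to a common sign, and hence $g$ up to congruence. Thus $g_1,g_2$ give different functions $y_1,y_2$.

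Their difference $D=y_1-y_2$ satisfies $D_v=2\varphi D$ and $D_u=2\psi D$. So it has no zeros, and we may assume $D>0$. Now $a=y_1/D$ depends only on $u$, and $b=(1-y_1)/D$ depends only on $v$. Since $D=1/(a+b)$, we obtain
$$2\varphi=-\frac{b'}{a+b},\qquad 2\psi=-\frac{a'}{a+b},$$
which is (4.1).

$3\Rightarrow1$. For the stated $\lambda$ and $\mu$ we have
$$\mu-\lambda=\frac{\tau(a+b)\lambda}{1-\tau b}=\frac{\tau(a+b)\mu}{1+\tau a},\qquad \lambda_v=-\frac{\tau b'\lambda}{2(1-\tau b)},\qquad \mu_u=\frac{\tau a'\mu}{2(1+\tau a)}.$$
So (4.2) holds. Since $a+b>0$, the factor $\lambda$ is strictly decreasing in $\tau$, and the transforms are pairwise non-congruent. ∎

The examples in [13] are the cone-cylinder nets $f=A(u)+\sigma(u)B(v)$. They have $\varphi=0$ and correspond to constant $b$. Where $a'b'\ne0$, we can take $a,b$ as parameters, and (4.1) becomes an Euler–Poisson–Darboux equation.

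**Example 4.2.** The net
$$f(u,v)=\bigl(u-v,\ \log(u+v),\ 3u^2-2uv+3v^2\bigr),\qquad(u,v)\in[1,2]^2,$$
satisfies (4.1) with $a=u$ and $b=v$, so it is deformable. Both $\varphi$ and $\psi$ are nonzero, so it is not a cone-cylinder net for either order of the parameters.

## 5. Conclusion, flexible meshes, and future work

The two classes found in [13] are the first case of one rule: in the absence of trapezoids, a star deforms exactly when its word cancels. At higher valence the same rule gives new classes, including cycles of reversed pairs.

### 5.1. Flexible meshes in isotropic space

Polarity in the paraboloid $2z=x^2+y^2$ takes a quadrilateral mesh with non-vertical faces to a polyhedral surface with 4-valent interior vertices. A vertex of valence $n$ becomes an $n$-gonal face. As in [13, §5], call this surface *flexible* if the original mesh is deformable. Theorem 3.1 then classifies, under its assumption on trapezoids, flexible surfaces whose faces have any number of sides. Theorem 2.3 does the same for isotropic Kokotsakis meshes with an $n$-gonal base.

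### 5.2. Future research

We have not classified stars of even valence at least 6 that contain trapezoids. Example 2.7 shows that further relations occur by valence 12; we do not know the least valence at which they appear. Non-convex faces also need a new argument, because the product in (II) can then have finite order. Finally, it would be interesting to adapt the descent in Theorem 2.10 to Euclidean Kokotsakis meshes, where the hyperbolas are replaced by elliptic curves.
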